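\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dbar}{{\mkern3mu\mathchar'26\mkern-12mu d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Singular values of arbitrary quantum derivatives]{Two-sided bounds and Weyl asymptotics\\ for arbitrary quantum derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $d\geq2$. We show that the $n$-th singular value of the quantised derivative $\dbar f$ of any $f\in BMO(\R^d)$ is comparable to the $K$-functional of $f$ for the couple $(BMO,\dot W^1_d)$ at $n^{-1/d}$. It follows that $t^{1/d}\mu(t,\dbar f)$ has a limit in $[0,\infty]$ whenever $\dbar f$ is bounded, and that $f$ is constant if the lower limit vanishes. This answers a question of Frank, Sukochev and Zanin. We also describe, up to constants, all sequences which occur as singular values of quantised derivatives. The bounds and the Weyl law extend to Fourier multipliers with symbol in $W^1_d(\Sph)$, and the bounds extend to Calder\'on--Zygmund operators on metric spaces.
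\end{abstract}

\maketitle

\section{Introduction and main results}

In the quantised calculus of Connes \cite{Co}, the differential of a function $f$ is a commutator $\dbar f$, and the smoothness of $f$ is reflected in the decay of the singular values of this operator. On $\R^d$, $d\geq2$, two kinds of results make this precise. The first kind describes the functions for which $\dbar f$ lies in a given Schatten--Lorentz ideal. The second is the Weyl law of Frank, Sukochev and Zanin \cite{FSZ} for Sobolev functions. Neither prevents the singular values from dropping abruptly along a subsequence when $f$ is rough. We show that such drops do not occur, by finding the size of every singular value for every $f$. This removes all regularity assumptions from the Weyl law.

\subsection{Singular values of quantum derivatives}

Let $d\geq2$ and $N=2^{[d/2]}$. Fix Hermitian $N\times N$ matrices $\gamma_1,\ldots,\gamma_d$ with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{j,k}$. In $\mathbb C^N\otimes L_2(\R^d)$ consider
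$$
\mathcal D=\sum_{j=1}^d\gamma_j\otimes(-i\partial_j),\qquad \dbar f=i[{\rm sgn}\,\mathcal D,1\otimes M_f],
$$
where $M_f$ is multiplication by $f$. Functions are complex-valued unless stated otherwise. By \cite{CRW}, the operator $\dbar f$ is bounded exactly when $f\in BMO(\R^d)$. This is therefore the condition under which its singular values
$$
\mu(t,\dbar f)=\inf\{\|\dbar f-R\|_\infty:\ {\rm rank}\,R\leq t\},\qquad t\geq0,
$$
are defined. We do not assume compactness.

We recall what is known. Janson and Wolff \cite{JW} characterised the inclusion $\dbar f\in\mathcal L_p$ for $p>d$ and showed that $\dbar f\in\mathcal L_d$ only for constant $f$. Rochberg and Semmes \cite{RS} compared Schatten--Lorentz norms of commutators with Lorentz norms of the sequence of mean oscillations of $f$. At the endpoint one has \cite{CST,LMSZ}, \cite[Theorem 1.1]{FSZ}
\begin{equation}\label{endpoint}
c_d\|\nabla f\|_d\leq\sup_{t>0}t^{\frac1d}\mu(t,\dbar f)\leq C_d\|\nabla f\|_d,
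\end{equation}
all terms being infinite unless $f\in\dot W^1_d(\R^d)=\{f\in L_{1,{\rm loc}}:\nabla f\in L_d\}$. For real-valued $f\in\dot W^1_d(\R^d)$, Theorem 1.2 of \cite{FSZ} states that
\begin{equation}\label{fsz weyl}
\lim_{t\to\infty}t^{\frac1d}\mu(t,\dbar f)=\kappa_d\|\nabla f\|_d,\qquad
\kappa_d=\frac1{2\pi}\Big(\frac Nd\int_{\Sph}(1-s_d^2)^{\frac d2}\,d{\bf s}\Big)^{\frac1d}.
\end{equation}
McDonald, Xiong and Zhang \cite{MXZ} proved a Weyl law for commutators of smooth homogeneous multipliers with operator-valued Sobolev functions. Hyt\"onen \cite[Theorem 1.5]{Hy3} obtained a version of \eqref{fsz weyl}, up to constants, for general singular integrals on metric spaces, again for Sobolev functions.

After Corollary 1.3 of \cite{FSZ}, it is left open whether
\begin{equation}\label{question}
\liminf_{t\to\infty}t^{\frac1d}\mu(t,\dbar f)=0
\end{equation}
forces $f$ to be constant. Hyt\"onen \cite[Corollary 1.7]{Hy3} proves this, in his general setting, when the upper limit is finite. Frank \cite[Corollary 2]{Fr1} proves it with the singular values replaced by their Ces\`aro means, which is a stronger hypothesis.\footnote{Let $n_1=2$, $n_{j+1}=jn_j^2$ and $a_k=n_{j+1}^{-1/(2d)}$ for $n_j\leq k<n_{j+1}$. This sequence is nonincreasing and $\liminf_k k^{1/d}a_k=0$, while $n^{1/d-1}\sum_{k\leq n}a_k\to\infty$.}

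Our results are expressed through the $K$-functional
\begin{equation}\label{K def}
K(\tau,f)=\inf\big\{\|f-g\|_{BMO}+\tau\|\nabla g\|_d:\ g\in\dot W^1_d(\R^d)\big\},\qquad\tau>0.
\end{equation}

\begin{thm}\label{two-sided}
Let $d\geq2$. There are constants $0<c_d\leq C_d<\infty$ such that, for every $f\in BMO(\R^d)$ and every integer $n\geq0$,
$$
c_d\,K\big((n+1)^{-\frac1d},f\big)\leq\mu(n,\dbar f)\leq C_d\,K\big((n+1)^{-\frac1d},f\big).
$$
\end{thm}

The upper bound is immediate from \cite{CRW} and \eqref{endpoint}, so the content of the theorem is the lower bound. It fails for $d=1$, where bounded rational functions have quantised derivatives of finite rank. Its first consequence is a Weyl law for every bounded quantised derivative.

\begin{thm}\label{weyl}
Let $d\geq2$ and $f\in BMO(\R^d)$. Then $\lim_{t\to\infty}t^{\frac1d}\mu(t,\dbar f)$ exists in $[0,\infty]$. It is infinite if $f\notin\dot W^1_d(\R^d)$, and otherwise it equals
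$$
\frac1{2\pi}\bigg(\frac1d\int_{\R^d}\int_{\Sph}\tr\Big|\sum_{j=1}^d\gamma_j\big(\partial_jf(x)-s_j\,{\bf s}\cdot\nabla f(x)\big)\Big|^d\,d{\bf s}\,dx\bigg)^{\frac1d}.
$$
In particular, \eqref{fsz weyl} holds for all real-valued $f\in BMO(\R^d)$.
\end{thm}

The formula for complex-valued Sobolev functions comes from the established approximation scheme used in \cite{FSZ,MXZ}. The main new point is the case $f\notin\dot W^1_d$, where \eqref{endpoint} says only that the upper limit is infinite. The question about \eqref{question} has the following quantitative answer.

\begin{cor}\label{constancy}
Let $d\geq2$ and $f\in BMO(\R^d)$. For all integers $0\leq k\leq n$,
$$
\mu(n,\dbar f)\geq c_d\Big(\frac{k+1}{n+1}\Big)^{\frac1d}\mu(k,\dbar f),\qquad
\mu(n,\dbar f)\geq c_d\,(n+1)^{-\frac1d}\|f\|_{BMO}.
$$
In particular, \eqref{question} implies that $f$ is constant.
\end{cor}

Up to constants, there is no other restriction on the singular values.

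\begin{thm}\label{inverse}
Let $d\geq2$ and let $(a_n)_{n\geq0}$ be positive and nonincreasing. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item There are $f\in BMO(\R^d)$ and $C$ with $C^{-1}a_n\leq\mu(n,\dbar f)\leq Ca_n$ for all $n$.
\item There is $C$ with $(k+1)^{\frac1d}a_k\leq C(n+1)^{\frac1d}a_n$ for all $k\leq n$.
\end{enumerate}
\end{thm}

\subsection{Singular values of more general commutators}\label{general subsection}

Given a bounded matrix-valued function $\sigma$ on $\Sph$, we extend it to $\R^d\setminus\{0\}$ by homogeneity of degree zero and put $T_\sigma=\sigma(-i\nabla)$. From now on we write $M_f$ for $1\otimes M_f$.

\begin{thm}\label{multipliers}
Let $d\geq2$, $N\geq1$, and let $\sigma\in W^1_d(\Sph,M_N(\mathbb C))$ be nonconstant. Then Theorem \ref{two-sided} holds for $[T_\sigma,M_f]$, with constants depending on $\sigma$. For every $f\in BMO(\R^d)$,
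\begin{equation}\label{multiplier weyl}
\lim_{t\to\infty}t^{\frac1d}\mu(t,[T_\sigma,M_f])=\frac1{2\pi}\bigg(\frac1d\int_{\R^d}\int_{\Sph}\tr\Big|\sum_{j=1}^d\partial_jf(x)\,\partial_j\sigma({\bf s})\Big|^d\,d{\bf s}\,dx\bigg)^{\frac1d},
\end{equation}
where the right side is understood as $\infty$ if $f\notin\dot W^1_d(\R^d)$.
\end{thm}

The assumption $\nabla\sigma\in L_d(\Sph)$ is what makes the right side finite for nonconstant $f\in\dot W^1_d$. We make no claim about rougher symbols. The proof of this theorem, unlike those of the preceding ones, uses Frank's recent Cwikel estimate for commutators \cite{Fr2}.

All these results are deduced from a statement which does not use the Euclidean structure. Let $1<d<\infty$, and let $(X,\rho)$ be a complete metric space with a Borel measure $m$. We write $f_B$ for the mean of $f$ over a ball $B$ and put
$$
\omega(f,B)=(|f-f_B|)_B,\qquad \|f\|_{BMO}=\sup_B\omega(f,B).
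$$
Our standing assumptions are Ahlfors regularity and a Poincar\'e inequality: there are $q\in[1,d)$ and $\Lambda_0\geq1$ such that, for all balls $B$ of any radius $r>0$ and all Lipschitz functions $g$,
\begin{equation}\label{standing}
m(B)\approx r^d,\qquad \omega(g,B)\lesssim r\big(((\lip g)^q)_{\Lambda_0B}\big)^{\frac1q}.
\end{equation}
Here $\lip g(x)=\liminf_{r\to0}r^{-1}\sup_{y\in B(x,r)}|g(y)-g(x)|$. Examples are $\R^d$, $d\geq2$, and the Heisenberg groups. The Haj\l asz seminorm $\|f\|_{\dot M^1_d}\in[0,\infty]$ is the infimum of $\|h\|_d$ over all $h\geq0$ such that
\begin{equation}\label{hajlasz}
|f(x)-f(y)|\leq\rho(x,y)(h(x)+h(y))
\end{equation}
for $x,y$ outside a null set. On $X$ we define $K(\tau,f)$ by \eqref{K def} with $\|g\|_{\dot M^1_d}$ in place of $\|\nabla g\|_d$. On $\R^d$ these seminorms are equivalent \cite{Ha}.

For $j\in\mathbb Z$ put $r_j=2^{-j}$ and fix a maximal $r_j$-separated set $X_j\subset X$. Let $\mathcal I$ be the set of pairs $\alpha=(j,z)$ with $z\in X_j$, and write $r_\alpha=r_j$, $z_\alpha=z$, $B_\alpha=B(z,3r_j)$. The nonincreasing rearrangement of the mean oscillations of $f$ is
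$$
\omega_n(f)=\sup_{F\subset\mathcal I,\ \#F=n+1}\ \min_{\alpha\in F}\omega(f,B_\alpha),\qquad n\geq0.
$$

\begin{defi}\label{admissible}
A linear map $\delta$ from $BMO(X)$ to the bounded operators on $\mathbb C^N\otimes L_2(X)$ is called admissible if there are constants $C,\Lambda\geq1$ and $p>2$ such that, for every $f\in BMO(X)$,
\begin{enumerate}
\item[{\rm (A1)}] $\|\delta f\|_\infty\leq C\|f\|_{BMO}$;
\item[{\rm (A2)}] $\sup_{t>0}t^{\frac1d}\mu(t,\delta f)\leq C\|f\|_{\dot M^1_d}$;
\item[{\rm (A3)}] for every ball $B$ of radius $r$ there are $u,v$ vanishing outside $\Lambda B$ with
$$
\|u\|_p,\|v\|_p\leq r^{\frac dp-\frac d2},\qquad\omega(f,B)\leq C|\langle(\delta f)v,u\rangle|.
$$
\end{enumerate}
\end{defi}

\begin{thm}\label{general}
Let $\delta$ be admissible. Then, uniformly in $f\in BMO(X)$ and $n\geq0$,
\begin{equation}\label{three-way}
\mu(n,\delta f)\approx\omega_n(f)\approx K\big((n+1)^{-\frac1d},f\big).
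\end{equation}
Moreover, with the value $\infty$ allowed,
\begin{equation}\label{rough}
\liminf_{t\to\infty}t^{\frac1d}\mu(t,\delta f)\approx\limsup_{t\to\infty}t^{\frac1d}\mu(t,\delta f)\approx\|f\|_{\dot M^1_d}.
\end{equation}
\end{thm}

Commutators with non-degenerate Calder\'on--Zygmund operators of H\"older exponent $\eta>(1-\frac d2)_+$ are admissible; see Proposition \ref{CZ prop}. For them, \eqref{three-way} turns the equivalences of Lorentz norms in \cite{RS,Hy2} into a termwise equivalence, which decides membership in every two-sided ideal. Relation \eqref{rough} removes the assumption $f\in\dot M^1_d$ from the asymptotics in \cite{Hy3} for these operators. That paper also treats pairs of measures and some kernels without regularity, which we do not consider.

The proof of Theorem \ref{general} has three steps. The main one, in Section \ref{approx section}, bounds the $K$-functional by the Ces\`aro means of $\omega_n(f)$. The second bounds $\omega_n(f)$ by the Ces\`aro means of the singular values, in the spirit of the nearly weakly orthonormal sequences of \cite{RS}. The third removes the means by an elementary Tauberian argument, which needs $d>1$. It uses an upper bound to obtain a lower one, as does the bootstrap in \cite{Hy3}. The difference is that our upper bound is matched to $f$ at every $n$, so that no a priori decay is required.

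Sections \ref{prelim section} and \ref{abstract section} collect background and two abstract lemmas. Theorem \ref{general} is proved in Section \ref{general section}, admissibility is verified in Section \ref{commutator section}, and Section \ref{final section} contains the proofs of the Euclidean results.

\section{Preliminaries and notations}\label{prelim section}

The constants implicit in $\lesssim$ and $\approx$ may depend on $X$ and on the map $\delta$ or the singular integral under consideration. They do not depend on $f$, on $n$, or on points and scales.

\subsection{Function spaces}

By \eqref{standing}, a ball of radius $Lr_j$, $L\geq1$, contains $\lesssim L^d$ points of $X_j$. Also, $\omega(f,B)\lesssim\omega(f,B')$ when $B\subset B'$ have comparable radii, and
\begin{equation}\label{tail}
\int_X(R+\rho(x,z))^{-d-2}\,dm(x)\lesssim R^{-2},\qquad z\in X,\ R>0.
\end{equation}
For Lipschitz $g$, the Poincar\'e inequality gives \eqref{hajlasz} with $h=C(\mathcal M(\lip g)^q)^{1/q}$, where $\mathcal M$ is the maximal operator \cite[Theorem 3.2]{HK}. Since $q<d$, it follows that
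\begin{equation}\label{lip to M}
\|g\|_{\dot M^1_d}\lesssim\|\lip g\|_d.
\end{equation}

The next lemma is standard.

\begin{lem}\label{K lemma}
Let $f\in BMO(X)$. The function $\tau\mapsto\tau^{-1}K(\tau,f)$ is nonincreasing, and it tends to $\|f\|_{\dot M^1_d}\in[0,\infty]$ as $\tau\to0$.
\end{lem}

\begin{proof}
Monotonicity is clear, and the limit $L$ is at most $\|f\|_{\dot M^1_d}$. Suppose $L<\infty$. Then there are pairs $(g_k,h_k)$ satisfying \eqref{hajlasz} with $\|f-g_k\|_{BMO}\to0$ and $\limsup\|h_k\|_d\leq L$. After adding constants, $g_k\to f$ in $L_1$ on every ball. By reflexivity of $L_d$ and Mazur's lemma, we may pass to convex combinations and a subsequence so that $h_k\to h$ in $L_d$, and both sequences converge almost everywhere. Then $(f,h)$ satisfies \eqref{hajlasz} and $\|h\|_d\leq L$.
\end{proof}

\subsection{Operator spaces}

The ideal $\mathcal L_{d,\infty}$ is defined by the quasi-norm
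$$
\|A\|_{d,\infty}=\sup_{t>0}t^{\frac1d}\mu(t,A)=\sup_{n\geq0}(n+1)^{\frac1d}\mu(n,A).
$$
For bounded $T$ and $f\in BMO$, the commutator $[T,M_f]$ is defined by the form $\langle fv,T^*u\rangle-\langle Tv,\bar fu\rangle$ on bounded functions with bounded support.

Write $W(A)=\lim_{t\to\infty}t^{1/d}\mu(t,A)$ when this limit exists and is finite. We need two results of Birman and Solomyak. For the first, see \cite[Lemmas 3.1 and 3.2]{FSZ}. For the second, see \cite{BS}, and also \cite[Theorem 6.1]{Po} and \cite{MXZ}.

\begin{lem}\label{BS lemma}
If $W(A)$ exists and $W(A')=0$, then $W(A+A')=W(A)$. If $A_k\to A$ in $\mathcal L_{d,\infty}$ and every $W(A_k)$ exists, then $W(A)=\lim_kW(A_k)$.
\end{lem}

\begin{thm}\label{BS thm}
Let $A$ be a classical matrix-valued pseudodifferential operator of order $-1$ on $\R^d$, with compactly supported Schwartz kernel and principal symbol $a$. Then
$$
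W(A)=\frac1{2\pi}\Big(\frac1d\int_{\R^d}\int_{\Sph}\tr|a(x,{\bf s})|^d\,d{\bf s}\,dx\Big)^{\frac1d}.
$$
\end{thm}

\section{Abstract lemmas}\label{abstract section}

The first lemma is a variant of the classical monotone density argument.

\begin{lem}\label{tauberian}
Let $d>1$. Let $(a_n)_{n\geq0}$ and $(\phi_n)_{n\geq0}$ be nonnegative sequences such that $a_n$ is nonincreasing and $(n+1)^{1/d}\phi_n$ is nondecreasing. If
$$
a_n\leq C\phi_n\quad\text{and}\quad\phi_n\leq\frac C{n+1}\sum_{k=0}^na_k\qquad\text{for all}\ n\geq0,
$$
then $\phi_n\leq Ma_n$ for all $n\geq0$, where $M$ depends only on $C$ and $d$.
\end{lem}

\begin{proof}
The first assumption gives
$$
\sum_{k=0}^na_k\leq C\phi_n\sum_{k=0}^n\Big(\frac{n+1}{k+1}\Big)^{\frac1d}\leq\frac{Cd}{d-1}(n+1)\phi_n.
$$
Let $M\in\mathbb N$ and define $n'$ by $n'+1=M(n+1)$. Since $\phi_{n'}\geq M^{-1/d}\phi_n$, the second assumption gives
$$
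C^{-1}M^{1-\frac1d}(n+1)\phi_n\leq\sum_{k=0}^{n'}a_k\leq\frac{Cd}{d-1}(n+1)\phi_n+M(n+1)a_n.
$$
It remains to choose $M$ with $C^{-1}M^{1-1/d}\geq\frac{Cd}{d-1}+1$.
\end{proof}

The second lemma concerns vectors which are almost orthogonal on average.

\begin{lem}\label{gram}
Let $\#F=n+1$ and let $u_\alpha,v_\alpha$, $\alpha\in F$, be vectors in a Hilbert space $H$. Put $\Gamma_{\alpha\beta}=|\langle u_\alpha,u_\beta\rangle|+|\langle v_\alpha,v_\beta\rangle|$. If $\sum_{\alpha,\beta\in F}\Gamma_{\alpha\beta}\leq C(n+1)$, then every bounded operator $A$ on $H$ satisfies
$$
\min_{\alpha\in F}|\langle Av_\alpha,u_\alpha\rangle|\leq\frac{4C}{n+1}\sum_{k=0}^n\mu(k,A).
$$
\end{lem}

\begin{proof}
The set $F'=\{\alpha\in F:\sum_{\beta\in F}\Gamma_{\alpha\beta}\leq2C\}$ has at least $(n+1)/2$ elements. Define $U,V:\ell_2(F')\to H$ by $Ue_\alpha=u_\alpha$ and $Ve_\alpha=v_\alpha$. Schur's test, applied to $U^*U$ and $V^*V$, gives $\|U\|_\infty^2,\|V\|_\infty^2\leq2C$. Since $U^*AV$ has rank at most $n+1$,
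$$
\sum_{\alpha\in F'}|\langle Av_\alpha,u_\alpha\rangle|\leq\|U^*AV\|_1\leq2C\sum_{k=0}^n\mu(k,A).
$$
The assertion follows.
\end{proof}

\section{Approximation in $BMO$ by Sobolev functions}\label{approx section}

This section contains the main step of the paper, which involves no operators.

\begin{thm}\label{approximation}
Let $f\in BMO(X)$, $n\geq0$ and $\lambda=\frac1{n+1}\sum_{k=0}^n\omega_k(f)$. There is a Lipschitz function $g$ such that
$$
\|f-g\|_{BMO}\lesssim\lambda,\qquad\|\lip g\|_d\lesssim(n+1)^{\frac1d}\lambda.
$$
\end{thm}

As in nonlinear $n$-term approximation (see \cite{IP} for the case of $BMO$), we keep the part of a multiscale expansion of $f$ where the oscillation is large. We do so with a cutoff which varies slowly in both position and scale. After a summation by parts, only the transition region of the cutoff contributes to the gradient, and there the oscillation is $\lesssim\lambda$.

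If $\lambda=0$, then $f$ is constant and we take $g=0$. For the rest of this section we fix $f$ and $n$ with $\lambda>0$.

\subsection{Averages and a majorant of the oscillation}

Put
$$
p_j(x,y)=\frac{(r_j-\rho(x,y))_+}{\int_X(r_j-\rho(x,z))_+\,dm(z)},\qquad f_j(x)=\int_Xp_j(x,y)f(y)\,dm(y),
$$
and
$$
\Delta_j=f_{j+1}-f_j,\qquad o_j(x)=\omega(f,B(x,2r_j)).
$$
The function $p_j(x,\cdot)$ is a probability density vanishing outside $B(x,r_j)$. It is bounded by $Cr_j^{-d}$ and is Lipschitz in $x$ with constant $Cr_j^{-d-1}$. Subtracting from $f$ its mean over $B(x,2r_j)$, we obtain, for $y\in B(x,r_j)$,
\begin{equation}\label{averages}
|f_j(y)-f_j(x)|\lesssim\frac{\rho(x,y)}{r_j}\,o_j(x),\qquad|\Delta_j(y)|\lesssim o_j(x),
\end{equation}
as well as
\begin{equation}\label{remainder}
\int_{B(x,r_j)}|f-f_j|\,dm\lesssim r_j^d\,o_j(x).
\end{equation}
In particular, each $\Delta_j$ is bounded and Lipschitz.

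Let $F=\{\alpha\in\mathcal I:\omega(f,B_\alpha)>\lambda\}$. Since $\lambda\geq\omega_n(f)$, we have
\begin{equation}\label{bad set}
\#F\leq n,\qquad\sum_{\alpha\in F}\omega(f,B_\alpha)\leq\sum_{k=0}^n\omega_k(f)=(n+1)\lambda.
\end{equation}
Define
$$
w_j(x)=\sum_{\alpha\in F}\omega(f,B_\alpha)P_\alpha(x,r_j),\qquad P_\alpha(x,r)=\frac{r^{d+1}r_\alpha}{(r+r_\alpha+\rho(x,z_\alpha))^{d+2}}.
$$

\begin{lem}\label{majorant}
Let $C_1=e^{d+2}$. The functions $w_j$ have the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\sup_Xw_j\to0$ as $|j|\to\infty$.
\item If $y\in B(x,r_j)$, then $w_j(y)$ and $w_{j-1}(x)$ lie between $C_1^{-1}w_j(x)$ and $C_1w_j(x)$, and $|w_j(y)-w_j(x)|\lesssim w_j(x)\rho(x,y)/r_j$.
\item $o_j(x)\lesssim\lambda+w_j(x)$.
\item $\sum_{j\in\mathbb Z}r_j^{-d}\int_Xw_j\,dm\lesssim(n+1)\lambda$.
\item $\sum_{i\geq j}\int_{B(x,r_j)}w_i\,dm\lesssim r_j^d\,w_j(x)$.
\end{enumerate}
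\end{lem}

\begin{proof}
Assertion (i) holds because $F$ is finite and $P_\alpha(x,r)\leq\min\{r/r_\alpha,r_\alpha/r\}$. Assertion (ii) follows from
$$
\Big|\log\frac{P_\alpha(y,r)}{P_\alpha(x,r)}\Big|\leq(d+2)\frac{\rho(x,y)}r,\qquad\frac12\leq\frac{P_\alpha(x,2r)}{P_\alpha(x,r)}\leq2^{d+1}.
$$

For (iii), choose $\alpha=(j,z)$ with $\rho(x,z)<r_j$. Then $B(x,2r_j)\subset B_\alpha$, so that $o_j(x)\lesssim\omega(f,B_\alpha)$. The last quantity is at most $\lambda$ if $\alpha\notin F$, and at most $3^{d+2}w_j(x)$ if $\alpha\in F$.

By \eqref{tail},
\begin{equation}\label{P integral}
\int_XP_\alpha(y,r)\,dm(y)\lesssim\frac{r^{d+1}r_\alpha}{(r+r_\alpha)^2}.
\end{equation}
Since $\sum_jr_jr_\alpha(r_j+r_\alpha)^{-2}\lesssim1$, assertion (iv) follows from \eqref{bad set}.

It suffices to prove (v) for a single $P_\alpha$. Put $R=r_j+r_\alpha+\rho(x,z_\alpha)$. Suppose first that $R\geq4r_j$. For $y\in B(x,r_j)$ we have $r_\alpha+\rho(y,z_\alpha)\geq R/2$. Hence $P_\alpha(y,r_i)\lesssim(r_i/r_j)^{d+1}P_\alpha(x,r_j)$, and we sum over $i\geq j$. If $R<4r_j$, then $P_\alpha(x,r_j)\gtrsim r_\alpha/r_j$. In this case \eqref{P integral} and $d>1$ give
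$$
\sum_{i\geq j}\int_XP_\alpha(y,r_i)\,dm(y)\lesssim r_\alpha\sum_{i\geq j}r_i^{d-1}\lesssim r_\alpha r_j^{d-1}\lesssim r_j^dP_\alpha(x,r_j).
$$
This proves (v).
\end{proof}

\subsection{Proof of Theorem \ref{approximation}}

\begin{proof}[Proof of Theorem \ref{approximation}]
Put
$$
\theta_j=\min\big\{1,(\lambda^{-1}w_j-1)_+\big\},\qquad g=\sum_{j\in\mathbb Z}\theta_j\Delta_j,\qquad g_k=\sum_{j<k}\theta_j\Delta_j.
$$
Thus $\theta_j=0$ where $w_j\leq\lambda$, and $\theta_j=1$ where $w_j\geq2\lambda$. Let
$$
E_j=\{x\in X:\ C_1^{-1}\lambda\leq w_j(x)\leq2C_1\lambda\}.
$$
By Lemma \ref{majorant} (i), we have $\theta_j\equiv0$ and $E_j=\emptyset$ for all but finitely many $j$. In particular, $g$ is Lipschitz.

\medskip

\emph{Step 1.} Summation by parts gives
\begin{equation}\label{abel}
g_k(y)-g_k(x)=\theta_{k-1}(x)\big(f_k(y)-f_k(x)\big)+\sum_{j<k}R_j(x,y),
\end{equation}
where
$$
R_j(x,y)=\big(\theta_{j-1}(x)-\theta_j(x)\big)\big(f_j(y)-f_j(x)\big)+\big(\theta_j(y)-\theta_j(x)\big)\Delta_j(y).
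$$
We claim that
\begin{equation}\label{R bound}
|R_j(x,y)|\lesssim\lambda\,\frac{\rho(x,y)}{r_j}\,\chi_{E_j}(x),\qquad y\in B(x,r_j).
\end{equation}
If $x\notin E_j$, then by Lemma \ref{majorant} (ii) the numbers $\theta_{j-1}(x)$, $\theta_j(x)$ and $\theta_j(y)$ are all $0$ or all $1$, so $R_j(x,y)=0$. If $x\in E_j$, then parts (ii) and (iii) of that lemma give $|\theta_j(y)-\theta_j(x)|\lesssim\rho(x,y)/r_j$ and $o_j(x)\lesssim\lambda$. The claim now follows from \eqref{averages}.

\medskip

\emph{Step 2.} We estimate the gradient. For large $k$ we have $g_k=g$ and $\theta_{k-1}\equiv0$. Hence \eqref{abel} and \eqref{R bound} give
$$
\lip g\lesssim\lambda\sum_jr_j^{-1}\chi_{E_j}\leq2\lambda\max_jr_j^{-1}\chi_{E_j}.
$$
By Chebyshev's inequality and Lemma \ref{majorant} (iv),
$$
\|\lip g\|_d^d\lesssim\lambda^d\sum_jr_j^{-d}m(E_j)\lesssim\lambda^{d-1}\sum_jr_j^{-d}\int_Xw_j\,dm\lesssim(n+1)\lambda^d.
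$$

\medskip

\emph{Step 3.} It remains to show that $\omega(f-g,B)\lesssim\lambda$, and it is enough to consider balls $B=B(x,r_k)$. Write
$$
f-g=(f_k-g_k)+H_k,\qquad H_j=f-f_j-\sum_{i\geq j}\theta_i\Delta_i.
$$
For $y\in B$, formula \eqref{abel} gives
$$
(f_k-g_k)(y)-(f_k-g_k)(x)=(1-\theta_{k-1}(x))\big(f_k(y)-f_k(x)\big)-\sum_{j<k}R_j(x,y).
$$
The first term vanishes unless $w_{k-1}(x)<2\lambda$. In that case $o_k(x)\lesssim\lambda$ by Lemma \ref{majorant} (ii) and (iii), so the term is $O(\lambda)$ by \eqref{averages}. The sum is $O(\lambda\sum_{j<k}r_k/r_j)=O(\lambda)$ by \eqref{R bound}. Therefore $\omega(f_k-g_k,B)\lesssim\lambda$.

\medskip

\emph{Step 4.} We finish by showing that $\int_B|H_k|\,dm\lesssim\lambda r_k^d$. Since $w_i>\lambda$ wherever $\theta_i\neq0$, we have $\theta_i|\Delta_i|\lesssim w_i$ by \eqref{averages} and Lemma \ref{majorant} (iii). Together with \eqref{remainder} and Lemma \ref{majorant} (iii) and (v), this gives
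\begin{equation}\label{good ball}
\int_{B(y,r_j)}|H_j|\,dm\lesssim r_j^d(\lambda+w_j(y))\lesssim\lambda r_j^d\qquad\text{whenever}\ \theta_j(y)<1.
\end{equation}
For $y\in B$ let $J(y)$ be the least $j\geq k$ with $\theta_j(y)<1$. The function $J$ takes finitely many values. Since $H_j-H_{j+1}=(1-\theta_j)\Delta_j$, we have
\begin{equation}\label{stopping}
H_k(y)=H_j(y),\qquad k\leq j\leq J(y).
\end{equation}

For $j=k,k+1,\ldots$ choose successively a maximal set $Y_j\subset\{y\in B:J(y)=j\}$ such that all the balls $B(y,r_i/2)$ with $y\in Y_i$ and $k\leq i\leq j$ are disjoint. These balls lie in $2B$, so $\sum_jr_j^d\,\#Y_j\lesssim r_k^d$. Let $y'\in B$. By maximality, $B(y',r_{J(y')}/2)$ meets some $B(y,r_j/2)$ with $y\in Y_j$ and $j\leq J(y')$. Then $y'\in B(y,r_j)$, and $H_k(y')=H_j(y')$ by \eqref{stopping}. Hence, by \eqref{good ball},
$$
\int_B|H_k|\,dm\leq\sum_{j\geq k}\sum_{y\in Y_j}\int_{B(y,r_j)}|H_j|\,dm\lesssim\lambda\sum_{j\geq k}r_j^d\,\#Y_j\lesssim\lambda r_k^d.
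$$
This completes the proof.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{general section}

Let $\delta$ be admissible. We first convert (A3) into a bound on Ces\`aro means.

\begin{lem}\label{osc by means}
For $f\in BMO(X)$ and $n\geq0$,
$$
\omega_n(f)\lesssim\frac1{n+1}\sum_{k=0}^n\mu(k,\delta f).
$$
\end{lem}

\begin{proof}
Let $F\subset\mathcal I$ have $n+1$ elements, and let $u_\alpha,v_\alpha$ be the functions given by (A3) for $B_\alpha$. If $r_\alpha\leq r_\beta$, then H\"older's inequality gives
$$
|\langle u_\alpha,u_\beta\rangle|\leq\|u_\alpha\|_p\|u_\beta\|_p\,m(\Lambda B_\alpha)^{1-\frac2p}\lesssim(r_\alpha/r_\beta)^{\frac d2-\frac dp}.
$$
The left side vanishes unless $\rho(z_\alpha,z_\beta)\leq6\Lambda r_\beta$. For fixed $\alpha$, this leaves a bounded number of $\beta$ at each scale $r_\beta\geq r_\alpha$. The same applies to $\langle v_\alpha,v_\beta\rangle$. Since $p>2$, we obtain, in the notation of Lemma \ref{gram},
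$$
\sum_{\alpha,\beta\in F}\Gamma_{\alpha\beta}\leq2\sum_{\alpha\in F}\ \sum_{\beta\in F,\ r_\beta\geq r_\alpha}\Gamma_{\alpha\beta}\lesssim n+1.
$$
We apply that lemma to $A=\delta f$ and take the supremum over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\phi_n=K((n+1)^{-1/d},f)$. By Lemma \ref{K lemma}, the sequence $(n+1)^{1/d}\phi_n$ is nondecreasing and tends to $\|f\|_{\dot M^1_d}$. Thus \eqref{rough} follows from \eqref{three-way}.

By (A1) and (A2), every competitor $g$ in the definition of $K$ satisfies
$$
\mu(n,\delta f)\leq\|\delta(f-g)\|_\infty+\mu(n,\delta g)\lesssim\|f-g\|_{BMO}+(n+1)^{-\frac1d}\|g\|_{\dot M^1_d}.
$$
Hence $\mu(n,\delta f)\lesssim\phi_n$. By Lemma \ref{osc by means},
\begin{equation}\label{chain}
\omega_n(f)\lesssim\frac1{n+1}\sum_{k=0}^n\mu(k,\delta f)\lesssim\frac{\phi_n}{n+1}\sum_{k=0}^n\Big(\frac{n+1}{k+1}\Big)^{\frac1d}\lesssim\phi_n.
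\end{equation}
On the other hand, Theorem \ref{approximation} and \eqref{lip to M} give $\phi_n\lesssim\frac1{n+1}\sum_{k=0}^n\omega_k(f)$. Lemma \ref{tauberian} with $a_n=\omega_n(f)$ now shows that $\phi_n\lesssim\omega_n(f)$. Inserting this into \eqref{chain}, we find
$$
\phi_n\lesssim\frac1{n+1}\sum_{k=0}^n\mu(k,\delta f).
$$
A second application of Lemma \ref{tauberian}, with $a_n=\mu(n,\delta f)$, yields $\phi_n\lesssim\mu(n,\delta f)$. This proves \eqref{three-way}.
\end{proof}

\section{Commutator estimates}\label{commutator section}

We now verify that $f\mapsto[T,M_f]$ is admissible for two classes of operators $T$. If $T$ is a matrix of scalar operators, it is enough to check (A1) and (A2) for every entry and (A3) for one entry.

\subsection{Calder\'on--Zygmund operators}

Let $T$ be bounded on $L_2(X)$, and suppose that $Tv(x)=\int_XG(x,y)v(y)\,dm(y)$ off the support of $v$. We call $T$ a Calder\'on--Zygmund operator of exponent $\eta\in(0,1]$ if $|G(x,y)|\lesssim\rho(x,y)^{-d}$ and
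$$
|G(x,y)-G(x',y)|+|G(y,x)-G(y,x')|\lesssim\frac{\rho(x,x')^\eta}{\rho(x,y)^{d+\eta}},\qquad\rho(x,x')\leq\tfrac12\rho(x,y).
$$
It is non-degenerate if for all $x\in X$ and $R>0$ there is $y$ with $\rho(x,y)\approx R$ and $|G(x,y)|+|G(y,x)|\gtrsim R^{-d}$.

\begin{prop}\label{CZ prop}
If $T$ is a non-degenerate Calder\'on--Zygmund operator of exponent $\eta>(1-\frac d2)_+$, then $f\mapsto[T,M_f]$ is admissible.
\end{prop}

\begin{proof}
Under these assumptions, (A1) is proved in \cite{CRW,BC} and (A2) in \cite[Theorem 1.1 (3)]{Hy2}. Estimates of the type (A3) are also known. We give a short proof, which is a variant of the approximate weak factorisation of \cite{Hy1}.

Let $B=B(x_0,r)$. Non-degeneracy at $x_0$ with $R=Lr$ provides a point $y_0$. Label $B$ and $B(y_0,r)$ as $B_1,B_2$ in such a way that the value $G_0$ of $G$ at the pair of their centres satisfies $|G_0|\gtrsim(Lr)^{-d}$. We fix $L$ so large, independently of $B$, that the two balls are at positive distance and $|G-G_0|\leq|G_0|/10$ on $B_1\times B_2$. Put $V=m(B_1)m(B_2)$ and
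\begin{align*}
D&=V^{-1}\int_{B_1}\int_{B_2}|f(y)-f(x)|\,dm(y)\,dm(x),\\
S&=\sup_{u,v}V^{-1}\Big|\int_{B_1}\int_{B_2}u(x)v(y)(f(y)-f(x))\,dm(y)\,dm(x)\Big|,
\end{align*}
the supremum being over $|u|\leq\chi_{B_1}$ and $|v|\leq\chi_{B_2}$.

The choice $u=\chi_{B_1}$, $v=\chi_{B_2}$ gives $|f_{B_1}-f_{B_2}|\leq S$. Next take $v=\chi_{B_2}$ and $u=\frac12(e-e_{B_1})\chi_{B_1}$, where $|e|=1$ and $e\cdot(f-f_{B_1})=|f-f_{B_1}|$. This gives $\omega(f,B_1)\leq2S$, and likewise $\omega(f,B_2)\leq2S$. Hence $D\leq5S$. Comparing $G$ with $G_0$, we obtain
$$
S\leq\frac1{|G_0|V}\sup_{u,v}|\langle[T,M_f]v,u\rangle|+\frac D{10}.
$$
The last term is at most $S/2$. Therefore $\omega(f,B)\leq2S\lesssim r^{-d}\sup_{u,v}|\langle[T,M_f]v,u\rangle|$, and (A3) follows on multiplying $u$ and $v$ by $cr^{-d/2}$.
\end{proof}

\subsection{Homogeneous Fourier multipliers}

Here $X=\R^d$, $d\geq2$.

\begin{prop}\label{multiplier prop}
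If $\sigma\in W^1_d(\Sph,M_N(\mathbb C))$ is nonconstant, then $f\mapsto[T_\sigma,M_f]$ is admissible.
\end{prop}

We may assume that $\sigma$ is scalar. Frank \cite[Theorem 1 (a)]{Fr2} proved that $\|[b(-i\nabla),M_f]\|_{d,\infty}\leq C_d\|\nabla f\|_d\|\nabla b\|_{L_{d,\infty}(\R^d)}$ whenever the right side is finite. For $b=\sigma$, polar coordinates turn this into
\begin{equation}\label{cwikel}
\|[T_\sigma,M_f]\|_{d,\infty}\leq C_d\|\nabla f\|_d\|\nabla\sigma\|_{L_d(\Sph)},
\end{equation}
which is (A2). The next two lemmas give (A1) and (A3), and thereby prove the proposition. The first uses the conjugation argument of \cite{CRW}.

\begin{lem}\label{multiplier upper}
Let $\sigma\in W^1_d(\Sph)$. There is $p_0>2$ such that $T_\sigma$ is bounded on $L_p$ for $p_0'\leq p\leq p_0$. Moreover, $\|[T_\sigma,M_f]\|_\infty\lesssim\|f\|_{BMO}$.
\end{lem}

\begin{proof}
By Morrey's inequality on the sphere, $\sigma$ is H\"older continuous of order $1/d$. Mollifying, we write $\sigma=\sum_{j\geq0}\sigma_j$ with $\|\sigma_j\|_\infty\lesssim2^{-j/d}$ and $\|\sigma_j\|_{C^L}\lesssim2^{jL}$, where $L=L(d)$ is large. Then $T_{\sigma_j}$ has norm $O(2^{-j/d})$ on $L_2$. By Calder\'on--Zygmund theory it has norm $O(2^{jL})$ on $L_4$, on $L_{4/3}$, and on $L_2(w)$ for weights with bounded $A_2$ constant. The Riesz--Thorin theorem gives the first assertion.

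Let $f$ be real and bounded with $\|f\|_{BMO}\leq1$. By the John--Nirenberg inequality, there is $\tau_0=\tau_0(d)>0$ such that the weights $e^{\tau f}$, $|\tau|\leq\tau_0$, have $A_2$ constants bounded in terms of $d$. Interpolation with change of measure shows that $T_{\sigma_j}$ has norm $O(2^{j(\vartheta L-(1-\vartheta)/d)})$ on $L_2(e^{\vartheta\tau f})$, $0<\vartheta<1$. This is summable for small $\vartheta$. Hence the entire function $z\mapsto e^{-zM_f}T_\sigma e^{zM_f}$ is bounded on a disc around $0$, with radius and bound independent of $f$. Its derivative at $0$ is $[T_\sigma,M_f]$, so Cauchy's estimate applies. The general case follows by truncating the real and imaginary parts of $f$.
\end{proof}

The kernel of $T_\sigma$ need not be a function away from the origin, so we prove (A3) by a compactness argument.

\begin{lem}\label{multiplier testing}
If $\sigma\in W^1_d(\Sph)$ is nonconstant, then $f\mapsto[T_\sigma,M_f]$ satisfies {\rm (A3)}.
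\end{lem}

\begin{proof}
By translation and dilation invariance, we may assume that $B$ is the open unit ball. Fix $p\in(2,p_0)$. Let $T_+=T_\sigma$, and let $T_-=T_{\sigma(-\,\cdot)}$ be its transpose. The operator $T_+$ is convolution with a homogeneous distribution $G$, whose support $\Sigma$ is a cone. The kernel of $T_-$ has support $-\Sigma$.

Fix $v_0\in C^\infty(\R^d)$ which is positive in $B$ and zero elsewhere. The space $\mathcal V=\{\phi v_0:\phi\in C_c^\infty(\R^d)\}$ contains $v_0$ and $C_c^\infty(B)$. For $f\in L_{p'}(B)$ and $v\in\mathcal V$ put
$$
A_\pm(f)v=\big(T_\pm(fv)-fT_\pm v\big)\big|_B,\qquad\mathcal N(f)=\max_\pm\ \sup_{v\in\mathcal V,\ \|v\|_\infty\leq1}\|A_\pm(f)v\|_{L_{p'}(B)}.
$$
The function $T_\pm v$ is bounded and continuous. So, by Lemma \ref{multiplier upper}, the map $f\mapsto A_\pm(f)v$ is bounded on $L_{p'}(B)$ for each fixed $v$.

\medskip

\emph{Step 1.} The cone $\Sigma$ spans $\R^d$. Otherwise $\Sigma\subset e^\perp$ for some unit vector $e$. Since $G$ has finite order, $(e\cdot x)^LG=0$ for some $L$, that is, $\partial_e^L\sigma=0$. Being bounded, $\sigma$ is then constant along lines parallel to $e$ which avoid the origin. By continuity on the sphere, $\sigma(\xi)=\lim_{\tau\to\infty}\sigma(\xi+\tau e)=\sigma(e)$ for $\xi\notin\R e$. Thus $\sigma$ is constant, a contradiction.

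\medskip

\emph{Step 2.} If $\mathcal N(f)=0$, then $f$ is constant in $B$. Indeed, in this case
$$
\int f\,(v\,T_-u-u\,T_+v)\,dx=0,\qquad u,v\in C_c^\infty(B).
$$
By translation invariance, the same holds in $B'=(1-\epsilon)B$ for a mollification $f_\epsilon$ of $f$ at scale $\epsilon$. Thus the distribution $(f_\epsilon(y)-f_\epsilon(x))G(x-y)$ vanishes on $B'\times B'$. It follows that $f_\epsilon(x)=f_\epsilon(y)$ for $x,y\in B'$ with $x-y\in\Sigma$. Hence $z\cdot\nabla f_\epsilon=0$ in $B'$ for all $z\in\Sigma$, and $f_\epsilon$ is constant there by Step 1. Now let $\epsilon\to0$.

\medskip

\emph{Step 3.} There are compact operators $Q_1,\ldots,Q_l$ on $L_{p'}(B)$ such that
\begin{equation}\label{fredholm}
\|f\|_{L_{p'}(B)}\lesssim\mathcal N(f)+\sum_{i=1}^l\|Q_if\|_{L_{p'}(B)}.
\end{equation}
To see this, note that for $\phi\in C_c^\infty(\R^d)$ we have, in $B$,
\begin{equation}\label{second commutator}
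f\cdot[T_\pm,M_\phi]v_0=[T_\pm,M_\phi](fv_0)-A_\pm(f)(\phi v_0)+\phi\,A_\pm(f)v_0.
\end{equation}
The map $f\mapsto[T_\pm,M_\phi](fv_0)|_B$ is compact on $L_2(B)$ by \eqref{cwikel} and bounded on $L_{p_0'}(B)$. It is therefore compact on $L_{p'}(B)$, by Krasnosel'skii's interpolation theorem \cite{Kr}.

Let $x\in\overline B$. By Step 1, there is a nonzero $z\in\Sigma\cup(-\Sigma)$ with $x-z\in B$. (If $|x|=1$, take a small $z$ in a direction with $z\cdot x>0$.) Hence, for one of the signs, there is $\phi\in C_c^\infty(B\setminus\{x\})$ with
$$
([T_\pm,M_\phi]v_0)(x)=(T_\pm(\phi v_0))(x)\neq0.
$$
By continuity and compactness, finitely many functions $[T_\pm,M_{\phi_i}]v_0$ have no common zero in $\overline B$. Summing the norms of \eqref{second commutator} for these choices, we obtain \eqref{fredholm}.

\medskip

\emph{Step 4.} We have $\|f-f_B\|_{L_{p'}(B)}\lesssim\mathcal N(f)$. Otherwise, since $\mathcal N$ is unchanged by adding constants, there are $f^{(k)}$ with mean zero, norm one and $\mathcal N(f^{(k)})\to0$. We may assume that they converge weakly. Their limit $f$ has mean zero and satisfies $\mathcal N(f)=0$, so $f=0$ by Step 2. Then $Q_if^{(k)}\to0$ in norm, which contradicts \eqref{fredholm}.

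Finally, let $f\in BMO(\R^d)$. By what we have shown and duality, there are a sign, $v\in\mathcal V$ with $\|v\|_\infty\leq1$, and $u\in L_p(B)$ with $\|u\|_p\leq1$ such that $\omega(f,B)\lesssim|\int u\,[T_\pm,M_f]v\,dx|$. Since $\int u\,[T_-,M_f]v\,dx=-\int v\,[T_+,M_f]u\,dx$, either sign yields (A3).
\end{proof}

\section{Proof of Theorems \ref{two-sided}, \ref{weyl}, \ref{inverse} and \ref{multipliers}}\label{final section}

We now apply Theorem \ref{general} with $X=\R^d$, beginning with the non-asymptotic bounds.

\begin{proof}[Proof of Theorem \ref{two-sided} and Corollary \ref{constancy}]
The map $f\mapsto\dbar f$ satisfies (A1) by \cite{CRW} and (A2) by \eqref{endpoint}. A nonzero entry of ${\rm sgn}\,\mathcal D$ is a linear combination of Riesz transforms, hence a non-degenerate Calder\'on--Zygmund operator. So (A3) holds by the proof of Proposition \ref{CZ prop}, and Theorem \ref{general} gives Theorem \ref{two-sided}.

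The first inequality of the corollary follows from the monotonicity in Lemma \ref{K lemma}. The second is the case $k=0$, because $\mu(0,\dbar f)\approx\omega_0(f)\approx\|f\|_{BMO}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multipliers}]
Proposition \ref{multiplier prop} and Theorem \ref{general} give the two-sided bound. By \eqref{rough}, they also give \eqref{multiplier weyl} when $f\notin\dot W^1_d(\R^d)$.

Suppose next that $\sigma$ is smooth and $f\in C_c^\infty(\R^d)$. Let $\chi\in C_c^\infty(\R^d)$ equal $1$ near the support of $f$. Then
$$
[T_\sigma,M_f]=[M_\chi T_\sigma M_\chi,M_f]+M_{1-\chi}T_\sigma M_f-M_fT_\sigma M_{1-\chi}.
$$
The kernel of $T_\sigma$ is $O(|x-y|^{-d})$ off the diagonal. So the last two terms are Hilbert--Schmidt, and their sum has singular values $o(t^{-1/2})=o(t^{-1/d})$. The first term is a classical pseudodifferential operator of order $-1$, with compactly supported kernel and principal symbol $-i\sum_j\partial_jf(x)\,\partial_j\sigma(\xi)$. Theorem \ref{BS thm} and Lemma \ref{BS lemma} give \eqref{multiplier weyl} in this case.

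For general $\sigma$ and $f\in\dot W^1_d(\R^d)$, choose smooth $\sigma_k\to\sigma$ in $W^1_d(\Sph)$ and $f_k\in C_c^\infty(\R^d)$ with $\nabla f_k\to\nabla f$ in $L_d$. By \eqref{cwikel}, $[T_{\sigma_k},M_{f_k}]\to[T_\sigma,M_f]$ in $\mathcal L_{d,\infty}$. The right sides of \eqref{multiplier weyl} converge as well, so Lemma \ref{BS lemma} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
This is \eqref{multiplier weyl} for $\sigma({\bf s})=\sum_j\gamma_js_j$. In this case admissibility was checked in the proof of Theorem \ref{two-sided}, and only $f$ has to be approximated, so \eqref{endpoint} can replace \eqref{cwikel}. For real-valued $f$, the square of the matrix in the statement is $|\nabla f|^2-({\bf s}\cdot\nabla f)^2$ times the identity. Integration over the sphere then gives $\kappa_d\|\nabla f\|_d$.
\end{proof}

\begin{rem}
The trace in Theorem \ref{weyl} can be computed for complex-valued $f$ too. Let $a,b$ be the projections of $\nabla\Re f(x)$ and $\nabla\Im f(x)$ onto ${\bf s}^\perp$. Then $|\gamma\cdot(a+ib)|^2=|a|^2+|b|^2+i[\gamma\cdot a,\gamma\cdot b]$. The last term is Hermitian and traceless, with square $4|a\wedge b|^2$. The trace therefore equals
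$$
\frac N2\sum_\pm\big(|a|^2+|b|^2\pm2|a\wedge b|\big)^{\frac d2}.
$$
\end{rem}

\begin{proof}[Proof of Theorem \ref{inverse}]
Corollary \ref{constancy} shows that (i) implies (ii). Assume (ii); constants may now depend on the constant there. Put $b_n=(n+1)a_n^d$ and $n_0=0$. Let $n_{l+1}$ be the least $n>n_l$ with $b_n\geq2b_{n_l}$. If there is no such $n$, put $n_{l+1}=\infty$ and stop.

Fix a nonzero real $\psi\in C_c^\infty(B(0,1))$. For each finite $n_l$, let $\Psi_l$ be a sum of $n_l+1$ translates of $\psi$ by points of $X_0$. We choose all these points, for all $l$, at mutual distance at least $10$. Put $f=\sum_la_{n_l}\Psi_l$. This is a bounded smooth function.

Let $n_l\leq n<n_{l+1}$ and $g=\sum_{i\leq l}a_{n_i}\Psi_i$. Then
$$
\|f-g\|_\infty\lesssim a_n,\qquad\|\nabla g\|_d^d\lesssim\sum_{i\leq l}b_{n_i}\leq2b_{n_l}\lesssim b_n.
$$
Hence $\mu(n,\dbar f)\lesssim a_n$ by Theorem \ref{two-sided}. Conversely, $f$ has mean oscillation $\gtrsim a_{n_l}$ on $n_l+1$ of the balls $B_\alpha$. So $\mu(n_l,\dbar f)\gtrsim a_{n_l}$ by \eqref{three-way}. Corollary \ref{constancy} now gives
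$$
(n+1)\mu(n,\dbar f)^d\gtrsim(n_l+1)\mu(n_l,\dbar f)^d\gtrsim b_{n_l}\geq b_n/2,
$$
that is, $\mu(n,\dbar f)\gtrsim a_n$.
\end{proof}

\end{document}
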